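\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Short Converse for\\ Distributed Multilevel Diversity Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xiao, Chen, Li, and Wang proved that multilayer Slepian-Wolf coding is optimal for distributed multilevel diversity coding with $K$ encoders if $K\le 3$ or if the sources are symmetrical entropy-wise. Short proofs of both theorems are given here. Instead of solving linear programs and deriving entropy inequalities from their Lagrange multipliers, we divide a given admissible rate tuple among the layers. For three encoders this requires one elementary fact about polymatroids. For symmetrical sources the share of each layer is read off a convex envelope, and Han's inequality shows that enough rate is left. An example shows that the first theorem does not extend to any $K\ge 4$.
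\end{abstract}

\section{Introduction}

Suppose that $K$ sensors observe correlated sources and report separately to a fusion center, which may hear from only some of them. Each source has $K$ components, listed from the most important to the least. When $\alpha$ reports arrive, the center must recover the $\alpha$ leading components at every sensor that reported. This problem, called distributed multilevel diversity coding (D-MLDC), was formulated by Xiao, Chen, Li, and Wang~\cite{xiao2015}. They proposed to treat each layer of components by Slepian-Wolf coding~\cite{slepian1973,cover1975} and to superpose the results. They showed that this scheme is optimal for $K\le 3$, and for every $K$ under a symmetry condition on the source entropies.

When all sensors observe the same source, one obtains the symmetrical case of multilevel diversity coding (MLDC), a subject that goes back to Roche~\cite{roche1992} and Yeung~\cite{yeung1995}. For this case, Roche, Yeung, and Hau~\cite{roche1997} showed that superposition attains the minimum sum rate, and Yeung and Zhang~\cite{yeung1999} showed that it attains the whole rate region. Jiang, Marukala, and Liu~\cite{jiang2014} later clarified the structure of the Yeung-Zhang proof. Guo and Yeung~\cite{guo2020} described the region by finitely many inequalities and thereby reduced the converse to a weaker entropy inequality.

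The converses for the whole region in \cite{yeung1999,jiang2014,guo2020,xiao2015} follow a common plan. One fixes a weighted sum of the rates, solves a linear program for each layer, and proves an entropy inequality that links optimal multipliers of consecutive layers. In \cite{xiao2015} this plan leads to seventeen cases for $K=3$. For symmetrical sources it leads to a recursive construction of multipliers, supported by three appendices.

The purpose of this paper is to prove both theorems of \cite{xiao2015}, at full strength, without any of these steps. We start from an admissible rate tuple, give each layer in turn a share of it, and check that the remainder suffices for the later layers. No linear program is solved and no multiplier is constructed. The Yeung-Zhang theorem is covered as a special case.

Several ingredients come from earlier work. Lemma~\ref{lem:code} is the usual Fano step of \cite{roche1997,yeung1999}, in the distributed form used in \cite{xiao2015}. Lemma~\ref{lem:base} is a standard fact from Edmonds' theory of polymatroids~\cite{edmonds1970}. Lemma~\ref{lem:han} is a form of Han's inequality~\cite{han1978}, on which the earlier converses also rest. The indices $\nu_k$ in Section~\ref{sec:three} appear in \cite{xiao2015}. So do the conditional entropies of initial segments, the sets containing a growing initial segment, and the rate tuples that are constant beyond that segment, all of which we use in Section~\ref{sec:sym}. In \cite{xiao2015} the segment is determined by the weights, whereas here it is determined by the rate that remains. Our contribution is the direct division of the rate tuple in Section~\ref{sec:three} and Lemma~\ref{lem:alloc}. All the lemmas are proved below.

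Section~\ref{sec:model} recalls the problem and states the results. Section~\ref{sec:outline} contains the step common to both proofs, which are then given in Sections~\ref{sec:three} and~\ref{sec:sym}. Section~\ref{sec:conclusion} concludes, and the Appendix presents the example for $K\ge4$.

\emph{Notation:} We write $[i:j]$ for the set of integers $k$ with $i\le k\le j$, and $V^c$ for $[1:K]\setminus V$. A set used as a subscript denotes the corresponding tuple of random variables, and braces around singletons are dropped. Logarithms are binary. For $\mathbf{x}\in\mathbb{R}^K$, let $x(V)\triangleq\sum_{k\in V}x_k$. A set function $h$ is \emph{submodular} if $h(V)+h(T)\ge h(V\cup T)+h(V\cap T)$ for all $V,T$. It is a \emph{polymatroid} if, in addition, it is nondecreasing and $h(\emptyset)=0$. For a polymatroid, $h(V|V')\triangleq h(V\cup V')-h(V')$ is nonnegative, subadditive in $V$, and nonincreasing in $V'$. A function $\xi$ on $[0:\alpha]$ is \emph{convex} if $\xi(k)-\xi(k-1)$ is nondecreasing in $k$.

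\section{Problem Formulation and Main Results}
\label{sec:model}

\subsection{System Model}

The model is that of \cite{xiao2015}. The random variables $U_{k,\alpha}$, $k,\alpha\in[1:K]$, have finite alphabets. We call $U_{[1:K],\alpha}$ the $\alpha$-th \emph{layer}. The $K$ layers are mutually independent, and the distribution within each layer is arbitrary. A superscript $n$ denotes $n$ i.i.d.\ copies.

In a system of block length $n$, encoder $k$ maps $U^n_{k,[1:K]}$ to an index $S_k\in[1:M_k]$. For each nonempty $V\subseteq[1:K]$, a decoder maps $S_V$ to an estimate of $U^n_{V,[1:|V|]}$.

\subsection{Admissible Rate Region}

A tuple $\mathbf{R}=(R_1,\ldots,R_K)$ is \emph{admissible} if for every $\epsilon>0$ some system has $\frac1n\log M_k\le R_k+\epsilon$ for all $k$ and error probability at most $\epsilon$ at every decoder. The admissible tuples form the region $\mathcal{R}^*_K$.

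\subsection{Multilayer Slepian-Wolf Coding}

Let $\mathcal{R}_{K,\alpha}$ be the set of $\mathbf{x}\in\mathbb{R}^K$ such that
\begin{align*}
x(V)\ge H(U_{V,\alpha}|U_{V',\alpha})\quad\text{for all disjoint $V,V'\subseteq[1:K]$ with $|V|+|V'|=\alpha$},
\end{align*}
and let $\mathcal{R}_K\triangleq\mathcal{R}_{K,1}+\cdots+\mathcal{R}_{K,K}$ (a Minkowski sum).

We recall why $\mathcal{R}_K\subseteq\mathcal{R}^*_K$. Suppose that the sequences $Y_k^n$, $k\in T$, of a finite-alphabet memoryless source are binned independently and uniformly at random, at rates $x_k$ with $x(V)>H(Y_V|Y_{T\setminus V})$ for all nonempty $V\subseteq T$. The Slepian-Wolf theorem~\cite{slepian1973,cover1975} states that $Y_T^n$ can then be decoded from the bin indices with an average error probability that vanishes as $n\to\infty$. Given $\mathbf{r}_\alpha\in\mathcal{R}_{K,\alpha}$, $\alpha\in[1:K]$, let encoder $k$ bin each $U^n_{k,\alpha}$ at a rate slightly above the $k$-th entry of $\mathbf{r}_\alpha$ and send all its bin indices. By the union bound, one choice of the bins lets every set $T$ recover $U^n_{T,|T|}$ with small error probability. Decoder $V$ then runs the decoders of the subsets of $V$.

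\subsection{Main Results}

The two theorems below are the main results of \cite{xiao2015}.

\begin{theorem}
\label{th:three}
If $K\le 3$, then $\mathcal{R}^*_K=\mathcal{R}_K$.
\end{theorem}

\begin{definition}
The source is \emph{symmetrical entropy-wise} if, for each $\alpha$, the entropy $H(U_{V,\alpha})$ depends on $V$ only through $|V|$.
\end{definition}

\begin{theorem}
\label{th:sym}
For every $K$ and every source that is symmetrical entropy-wise, $\mathcal{R}^*_K=\mathcal{R}_K$.
\end{theorem}

We add an observation, not needed for the proofs, which shows that the two hypotheses cannot both be dropped.

\begin{proposition}
\label{prop:four}
For every $K\ge4$ there is a source with $\mathcal{R}^*_K\neq\mathcal{R}_K$.
\end{proposition}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\section{Outline of the Approach}
\label{sec:outline}

It remains to prove $\mathcal{R}^*_K\subseteq\mathcal{R}_K$. The next lemma is the only place where codes enter. It provides set functions $h_\alpha$ that measure the information left in the encoder outputs once the first $\alpha$ layers are known. Both proofs then subtract shares from $\mathbf{R}$ while keeping the remainder above $h_\alpha$ on suitable sets.

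\begin{lemma}
\label{lem:code}
If $\mathbf{R}$ is admissible, then there are polymatroids $h_0,\ldots,h_K$ on $[1:K]$ such that $R_k\ge h_0(k)$ for all $k$ and
\begin{align}
h_{\alpha-1}(V|V')\ge H(U_{V,\alpha}|U_{V',\alpha})+h_\alpha(V|V')
\label{eq:peel}
\end{align}
for all $\alpha\in[1:K]$ and all disjoint $V,V'$ with $|V|+|V'|=\alpha$.
\end{lemma}
\begin{IEEEproof}
Take a system as in the definition of admissibility, and let $Z_\alpha\triangleq U^n_{[1:K],[1:\alpha]}$, with $Z_0$ constant. Each function $V\mapsto\frac1nH(S_V|Z_\alpha)$ is a polymatroid bounded above by $R(V)+|V|\epsilon$. For $V,V'$ as in the statement,
\begin{align*}
H(S_V|S_{V'},Z_{\alpha-1})-H(S_V|S_{V'},Z_\alpha)
&\ge I(S_V;U^n_{V,\alpha}|S_{V'},Z_{\alpha-1})\\
&\ge H(U^n_{V,\alpha}|U^n_{V',[1:K]},Z_{\alpha-1})-H(U^n_{V,\alpha}|S_{V\cup V'})\\
&\ge nH(U_{V,\alpha}|U_{V',\alpha})-n\delta_\epsilon,
\end{align*}
where $\delta_\epsilon\to0$ as $\epsilon\to0$. The second step holds because $S_{V'}$ is a function of $U^n_{V',[1:K]}$. The third uses the independence of the layers and Fano's inequality at decoder $V\cup V'$. Now let $\epsilon\to0$ along a sequence on which the finitely many bounded quantities $\frac1nH(S_V|Z_\alpha)$ converge, and call the limits $h_\alpha(V)$.
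\end{IEEEproof}

From now on $\mathbf{R}$ is admissible and $h_0,\ldots,h_K$ are as in Lemma~\ref{lem:code}.

\section{Proof of Theorem~\ref{th:three}}
\label{sec:three}

\begin{lemma}
\label{lem:base}
Let $h$ be a polymatroid on $[1:K]$, and suppose that $a(V)\ge h(V|V^c)$ for all $V$. Then there is $\mathbf{z}\le\mathbf{a}$ with $h(V|V^c)\le z(V)\le h(V)$ for all $V$.
\end{lemma}
\begin{IEEEproof}
Starting from $\mathbf{z}=\mathbf{a}$, lower the coordinates one after another as far as the constraints $z(V)\ge h(V|V^c)$ allow. Each $k$ then lies in a set whose constraint is tight. The slack $z(V)-h([1:K])+h(V^c)$ is nonnegative and submodular in $V$, so a union of tight sets is tight. Hence $[1:K]$ is tight, and
\begin{align*}
z(V)=h([1:K])-z(V^c)\le h([1:K])-h(V^c|V)=h(V).
\end{align*}
\end{IEEEproof}

Give the first layer the share $(H(U_{k,1}),k\in[1:K])\in\mathcal{R}_{K,1}$, and let $y_k\triangleq R_k-H(U_{k,1})$. By Lemma~\ref{lem:code}, $y_k\ge h_1(k)\ge0$, which settles $K=1$. For $K\ge2$, put $g(V)\triangleq H(U_{V,2})$ and $h\triangleq h_2$. Since $y(V)\ge h_1(V)\ge h_1(V|V')$, inequality (\ref{eq:peel}) gives
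\begin{align}
y(V)\ge g(V|V')+h(V|V')\quad\text{for disjoint $V,V'$ with $|V|+|V'|=2$}.
\label{eq:two}
\end{align}
For $K=2$ this implies $\mathbf{y}\in\mathcal{R}_{2,2}$, and we are done.

Let $K=3$. For each $k$, choose $\nu_k$ to maximize $g(k|j)$ over $j\neq k$, and set $a_k\triangleq y_k-g(k|\nu_k)$. Then
\begin{align}
a_k\ge h(k|\nu_k),\qquad a_k+a_{\nu_k}\ge h(\{k,\nu_k\}).
\label{eq:a}
\end{align}
Both inequalities follow from (\ref{eq:two}). For the second, note that $g(k|j)+g(j|\nu_j)\le g(k|j)+g(j)=g(\{k,j\})$ with $j=\nu_k$.

We claim that $a(V)\ge h(V|V^c)$ for all $V$. If $\nu_k\notin V$ for every $k\in V$, then (\ref{eq:a}) gives $a(V)\ge\sum_{k\in V}h(k|V^c)\ge h(V|V^c)$. Otherwise $V$ contains a pair $P=\{k,\nu_k\}$. If $V=P$, then $a(V)\ge h(V)$ by (\ref{eq:a}). If $V$ also contains the third index $i$, then $\nu_i\in P$, and so $a(V)\ge h(P)+h(i|P)=h(V)$. This proves the claim.

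Take $\mathbf{z}$ from Lemma~\ref{lem:base}. By (\ref{eq:peel}) with $\alpha=3$, we have $z(V)\ge h_2(V|V^c)\ge H(U_{V,3}|U_{V^c,3})$, so $\mathbf{z}\in\mathcal{R}_{3,3}$. Moreover, for all $j\ne k$,
\begin{align*}
y_k-z_k&\ge y_k-a_k\ge g(k|j),\\
y(\{j,k\})-z(\{j,k\})&\ge y(\{j,k\})-h(\{j,k\})\ge g(\{j,k\}),
\end{align*}
where the last step is (\ref{eq:two}). Thus $\mathbf{y}-\mathbf{z}\in\mathcal{R}_{3,2}$, and $\mathbf{R}\in\mathcal{R}_3$. This proves Theorem~\ref{th:three}.

\section{Proof of Theorem~\ref{th:sym}}
\label{sec:sym}

For $k\in[0:\alpha]$, define
\begin{align*}
g_\alpha(k)\triangleq H(U_{[1:k],\alpha}|U_{[k+1:\alpha],\alpha}),\qquad
G_\alpha(k)\triangleq\sum_{\beta=\alpha+1}^Kg_\beta(k).
\end{align*}
By symmetry, the conditional entropy in (\ref{eq:peel}) equals $g_\alpha(|V|)$, and $\mathcal{R}_{K,\alpha}$ is described by the constraints $x(V)\ge g_\alpha(|V|)$, $|V|\le\alpha$. Symmetry also gives $g_\alpha(k)-g_\alpha(k-1)=H(U_{1,\alpha}|U_{[k+1:\alpha],\alpha})$, which is nondecreasing in $k$. Hence $g_\alpha$ is convex. One may think of $G_\alpha(k)$ as the rate that any $k$ encoders must hold in reserve for the layers after $\alpha$.

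\subsection{Entropy Inequalities}

\begin{lemma}
\label{lem:reserve}
$h_\alpha([1:k])\ge G_\alpha(k)$ for $0\le k\le\alpha\le K$.
\end{lemma}
\begin{IEEEproof}
Let $d_\beta\triangleq h_\beta([1:k]\,|\,[k+1:\beta])$. For $\beta\in[\alpha+1:K]$, inequality (\ref{eq:peel}) gives
\begin{align*}
d_{\beta-1}\ge h_{\beta-1}([1:k]\,|\,[k+1:\beta])\ge g_\beta(k)+d_\beta.
\end{align*}
Sum over $\beta$, and use $h_\alpha([1:k])\ge d_\alpha$ and $d_K\ge0$.
\end{IEEEproof}

\begin{lemma}
\label{lem:han}
Let $f$ be submodular, and let $L\subseteq T$ with $|T\setminus L|\ge2$. If $f(L)\ge0$ and $f(T\setminus i)\le0$ for every $i\in T\setminus L$, then $f(T)\le0$.
\end{lemma}
\begin{IEEEproof}
Add the elements of $T\setminus L$ to $L$ one at a time. By submodularity, adding $i$ changes $f$ by at least $f(T)-f(T\setminus i)\ge f(T)$. Hence $f(T)\ge f(T)-f(L)\ge|T\setminus L|\,f(T)$, which forces $f(T)\le0$.
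\end{IEEEproof}

\subsection{Rate Allocation}

The following lemma is the heart of the proof. Each layer is spread over the encoders as evenly as the reserves permit.

\begin{lemma}
\label{lem:alloc}
For each $\alpha\in[0:K]$ there are $\mathbf{r}_\beta\in\mathcal{R}_{K,\beta}$, $\beta\in[1:\alpha]$, and $l\in[0:\alpha]$ such that the remainder $\mathbf{y}\triangleq\mathbf{R}-\sum_{\beta=1}^\alpha\mathbf{r}_\beta$ satisfies
\begin{enumerate}
\item[(a)] $y([1:k])\ge G_\alpha(k)$ for all $k\in[0:\alpha]$, with equality at $k=l$;
\item[(b)] $y(V)\ge h_\alpha(V)$ for all $V\supseteq[1:l]$ with $|V|=\alpha+1$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For $\alpha=0$, take $l=0$. Then (a) reads $0=0$ and (b) reads $R_k\ge h_0(k)$. Now let $\alpha\ge1$, and let $\mathbf{y}$ and $l$ satisfy (a) and (b) for $\alpha-1$.

\emph{Choice of the share.} Define $s$ on $[0:\alpha]$ by
\begin{align*}
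s(k)\triangleq y([1:k])-G_\alpha(k)\quad(k<\alpha),\qquad s(\alpha)\triangleq g_\alpha(\alpha).
\end{align*}
Since $G_{\alpha-1}=g_\alpha+G_\alpha$, hypothesis (a) gives $s\ge g_\alpha$, with equality at $0$, $l$, and $\alpha$. Let $\xi$ be the lower convex envelope of $s$, that is, the greatest convex function on $[0:\alpha]$ with $\xi\le s$. As $g_\alpha$ is convex,
\begin{align*}
g_\alpha\le\xi\le s,\quad\text{and all three agree at $0$, $l$, and $\alpha$}.
\end{align*}
Let $l'$ be the largest $k<\alpha$ with $\xi(k)=s(k)$. Then $l'\ge l$. Put $x_k\triangleq\xi(k)-\xi(k-1)$ for $k\in[1:\alpha]$, and $x_k\triangleq x_\alpha$ for $k>\alpha$. We have
\begin{align}
x_1\le\cdots\le x_{l'+1}=x_{l'+2}=\cdots=x_K.
\label{eq:shape}
\end{align}
Indeed, the inequalities express convexity. If $x_k<x_{k+1}$ for some $k\in[l'+1:\alpha-1]$, then $\xi(k)$, being smaller than $s(k)$, could be raised slightly without destroying convexity.

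By (\ref{eq:shape}), $x(V)\ge x([1:|V|])=\xi(|V|)\ge g_\alpha(|V|)$ whenever $|V|\le\alpha$. Hence $\mathbf{r}_\alpha\triangleq\mathbf{x}$ belongs to $\mathcal{R}_{K,\alpha}$.

\emph{The new remainder.} We show that $\mathbf{y}'\triangleq\mathbf{y}-\mathbf{x}$ and $l'$ satisfy (a) and (b) for $\alpha$. If $V\supseteq[1:l']$ and $|V|=\alpha$, then $x(V)=\xi(\alpha)=g_\alpha(\alpha)$ by (\ref{eq:shape}). Since $l'\ge l$, hypothesis (b) applies to $V$. Together with (\ref{eq:peel}), it gives
\begin{align}
y'(V)\ge h_{\alpha-1}(V)-g_\alpha(\alpha)\ge h_\alpha(V),\qquad V\supseteq[1:l'],\ |V|=\alpha.
\label{eq:same}
\end{align}

For $k<\alpha$ we have $y'([1:k])=G_\alpha(k)+s(k)-\xi(k)\ge G_\alpha(k)$, with equality at $k=l'$. For $k=\alpha$, the inequality $y'([1:\alpha])\ge G_\alpha(\alpha)$ follows from (\ref{eq:same}) and Lemma~\ref{lem:reserve}. This proves (a).

For (b), let $L\triangleq[1:l']$, and let $T\supseteq L$ with $|T|=\alpha+1$, so that $|T\setminus L|\ge2$. The function $f(V)\triangleq h_\alpha(V)-y'(V)$ is submodular. By Lemma~\ref{lem:reserve}, $f(L)=h_\alpha(L)-G_\alpha(l')\ge0$. By (\ref{eq:same}), $f(T\setminus i)\le0$ for every $i\in T\setminus L$. Lemma~\ref{lem:han} now gives $f(T)\le0$, which is (b).
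\end{IEEEproof}

\subsection{Outer Bound}

Suppose that $\mathbf{R}\notin\mathcal{R}_K$. The region $\mathcal{R}_K$ is a sum of polyhedra, hence a polyhedron, and it is closed under increasing coordinates. So there is $\mathbf{w}\ge\mathbf{0}$ with $\mathbf{w}\cdot\mathbf{R}<\mathbf{w}\cdot\mathbf{r}$ for all $\mathbf{r}\in\mathcal{R}_K$. The arguments above hold for every labelling of the encoders, so we may assume that $w_1\ge\cdots\ge w_K\ge w_{K+1}\triangleq0$.

Since $G_K=0$, Lemma~\ref{lem:alloc}(a) with $\alpha=K$ gives $\mathbf{r}\in\mathcal{R}_K$ such that $\mathbf{y}=\mathbf{R}-\mathbf{r}$ has $y([1:k])\ge0$ for all $k$. Then
\begin{align*}
\mathbf{w}\cdot(\mathbf{R}-\mathbf{r})=\sum_{k=1}^K(w_k-w_{k+1})\,y([1:k])\ge0,
\end{align*}
a contradiction. This proves Theorem~\ref{th:sym}.

\section{Conclusion}
\label{sec:conclusion}

Both optimality theorems of \cite{xiao2015} follow by dividing an admissible rate tuple among the layers. For classical symmetrical MLDC the argument is shorter still, because all the reserves $G_\alpha(k)$ vanish and Lemma~\ref{lem:reserve} is not needed. Proposition~\ref{prop:four} shows that a description of $\mathcal{R}^*_K$ for general sources and $K\ge4$ must allow coding across layers. We do not determine that region here.

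\appendix[Proof of Proposition~\ref{prop:four}]

The example adds bits of different layers, a device familiar from asymmetric MLDC~\cite{mohajer2010}. Let $A$ and $B$ be independent uniform bits. Set $U_{k,2}=A$ for $k<K$ and $U_{k,K-1}=B$ for all $k$, and let every other component be constant. Layers $2$ and $K-1$ are distinct because $K\ge4$. With $n=1$, let
\begin{align*}
S_1=A\oplus B,\qquad S_2=\cdots=S_{K-1}=A,\qquad S_K=B.
\end{align*}
Any two outputs determine $A$, and any $K-1$ outputs determine both $A$ and $B$. Hence $(1,\ldots,1)\in\mathcal{R}^*_K$.

On the other hand, every $\mathbf{x}\in\mathcal{R}_{K,2}$ has $x_k\ge H(U_{k,2}|U_{K,2})=1$ for $k<K$, and every $\mathbf{x}\in\mathcal{R}_{K,K-1}$ has $x([1:K-1])\ge1$. The shares of the other layers are nonnegative. So every $\mathbf{R}\in\mathcal{R}_K$ has $R_1+\cdots+R_{K-1}\ge K$, and $(1,\ldots,1)\notin\mathcal{R}_K$.

\end{document}
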